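\documentclass{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title{Classifying layered kissing configurations and sphere packings in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Four kissing configurations of $40$ points are known in five dimensions. We prove that they are optimal, and that there is no fifth, among all configurations lying on well-separated three-dimensional layers and among all those sharing one of their large hyperplane cross sections. We prove Cohn and Rajagopal's conjecture that two of the four do not extend to $72$ points in six dimensions. We also determine all sphere packings in which only these four configurations occur, with no assumption of symmetry or layering.
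\end{abstract}

\maketitle

\section{Introduction}

How many congruent spheres in $\R^5$ can touch another sphere of the same size, and in how many ways? The maximum is believed to be $40$ and is known to be at most $44$ \cite{mv}. Four arrangements of $40$ spheres have been found: the root system $D_5$, Leech's $L_5$ \cite{leech}, Sz\"oll\H{o}si's $Q_5$ \cite{sz}, and Cohn and Rajagopal's $R_5$ \cite[Theorem~2.1]{cr}. Self \cite{self} recently completed the proof that all four are infinitesimally jammed. This rules out small deformations, but not a different choice of layers, which is what distinguishes each of the last three from its predecessors.

In this paper we replace ``at least four'' with ``exactly four'' for a class of configurations that contains all the known ones. We take spheres of radius $\sqrt2/2$, so that a \emph{kissing configuration} is a set of vectors of squared norm $2$ with pairwise inner products at most $1$. Call it \emph{layered} if it lies on parallel three-dimensional affine subspaces, one of them through the origin, at mutual distances at least $1$. Nothing is assumed about the contents of the layers. We prove that a layered configuration has at most $40$ points, with equality only for $D_5$, $L_5$, $Q_5$, and $R_5$. The same holds, without layering, for configurations containing any of the three hyperplane cross sections used to construct these four. In six dimensions, we show that a configuration with cross section $Q_5$ or $R_5$ has at most $70$ points, which proves Conjecture~3.1 of \cite{cr}.

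Extending the work of Conway and Sloane \cite{cs}, Cohn and Rajagopal built five-dimensional packings from colored tilings of the plane. They showed by computer that exactly six uniform packings have one of the four kissing configurations \cite[Theorem~4.3]{cr}. We remove the uniformity hypothesis: every packing in which only these four configurations occur, in any mixture, comes from a colored tiling. We also prove their proposed classification of the densest packings \cite[Conjecture~4.2]{cr} within the class of packings made of parallel three-dimensional close packings.

The last result requires a density bound, part of which is not new. Conjecture~4.1 of \cite{cr} asserts that no packing made of layers parallel to $D_3$ and shifted by vectors of $D_3^*$ is denser than $D_5$, and Salmon \cite{salmon} showed that linear programming bounds cannot prove it. Although the connection seems to have been overlooked, that conjecture follows from Proposition~2.6 of B\"or\"oczky, Heppes, and Makai \cite{bhm} and the optimality of $D_5$ among lattices. We add the case of equality and allow layers that are not translates of each other.

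We do not prove that the kissing number is $40$, and we do not exclude a fifth configuration outside the classes above. None of our arguments involves a computer search, although Theorem~\ref{thm:cross} quotes a semidefinite programming result from \cite{bv}. We treat kissing configurations in five dimensions (Section~\ref{sec:five}), then in six (Section~\ref{sec:six}), and finally sphere packings (Section~\ref{sec:pack}).

\section{Kissing configurations in five dimensions}\label{sec:five}

\subsection{The known configurations}

Write points of $\R^5$ as $(u,y)\in\R^3\times\R^2$. The \emph{layer} of a set $X$ over $y$ is $\{u:(u,y)\in X\}$, and the layer over $0$ is \emph{central}. Let $\Phi$ be the $D_3$ root system, which consists of the permutations of $(\pm1,\pm1,0)$. Its Weyl group $W$ acts by permutations and even sign changes. Let $Z$, $O$, $T$, and $T'=-T$ be the $W$-orbits of
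\[
0,\qquad e=(1,0,0),\qquad t=(\tfrac12,\tfrac12,\tfrac12),\qquad t'=(\tfrac12,\tfrac12,-\tfrac12).
\]
They are a point, an octahedron, and two tetrahedra. The simplex $\Sigma$ with vertices $0,e,t,t'$ is a fundamental domain for $W$ on the rhombic dodecahedron
\[
V=\{u:\ip uv\le1\text{ for all }v\in\Phi\}.
\]
For $u\in\Sigma$, the largest inner products of $u$ with $O$, $T$, and $T'$ are $\ip ue$, $\ip ut$, and $\ip u{t'}$. The only unit vectors in $V$ are those in $O$.

We measure angles in degrees, and set $\alpha=\arccos(1/\sqrt5)=63.4349\ldots$ and $\beta=180-2\alpha=\arccos(3/5)$. A cyclic word in $Z,O,T,T'$ describes a configuration as follows. The central layer is $\Phi$. The letters are the other layers, in order around the origin of $\R^2$, at distance $\sqrt2$ for $Z$, $1$ for $O$, and $\sqrt5/2$ for a tetrahedron. The angle between consecutive layers is $45$ for $O$ and $Z$, $\alpha$ for $O$ and a tetrahedron, and $\beta$ for $T$ and $T'$. Table~\ref{tab:words} restates Figure~4.1 and Table~4.1 of \cite{cr} in this notation. Note that $Q_5$ and $R_5$ have a \emph{mirror}, namely the hyperplane containing $\Phi$ and the second and fifth layers of the word.

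\begin{table}[ht]
\caption{The four configurations as cyclic words.}\label{tab:words}
\centering
\begin{tabular}{ccc}
\toprule
Configuration & Six-letter word & Other word\\
\midrule
$D_5$ & $O\,T\,T'\,O\,T'\,T$ & $O\,Z\,O\,Z\,O\,Z\,O\,Z$\\
$L_5$ & $O\,T\,T'\,O\,T\,T'$ & $O\,Z\,O\,Z\,O\,T\,T'$\\
$Q_5$ & $O\,T\,O\,T\,T'\,T$ & \\
$R_5$ & $O\,T'\,O\,T\,T'\,T$ & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Layered configurations}

\begin{theorem}\label{thm:main}
Let $X\subset\R^3\times\R^2$ be a kissing configuration whose projection to $\R^2$, together with the origin, has minimal distance at least $1$. Then $|X|\le40$. Equality holds if and only if $X$ is given by a word in Table~\ref{tab:words}, up to orthogonal transformations of the two factors. In particular, there are exactly four layered kissing configurations of $40$ points up to isometry.
\end{theorem}

The central layer has at most $12$ points \cite{sw}, so we must show that the other layers have at most $28$ in total. We will allot each of their points an angle of $360/28$ around the origin, and compare this allowance with the angles that the layers actually need.

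Consider a noncentral layer of $m\ge1$ points over $y$. Put $\rho=|y|\ge1$ and $r^2=2-\rho^2\le 1$. The points of the layer have norm $r$ and pairwise inner products at most $r^2-1\le0$. Expanding the squared norm of their sum gives
\begin{equation}\label{eq:radius}
r^2\ge1-1/m,\qquad \rho^2\le1+1/m.
\end{equation}
If $m\ge5$, Radon's theorem splits any five of the points into two sets whose convex hulls share a point $z$. Then $\ip zz\le0$, so $z=0$ and the smaller set is an antipodal pair. Every other point of the layer is orthogonal to this pair, which forces $r=\rho=1$. Hence $m\le6$. A layer of six points is a regular octahedron, and a layer of five consists of two poles and three equatorial points at mutual angles at least $90$.

Set $\varepsilon=450/7-\alpha$, so that $0.850<\varepsilon<0.851$.

\begin{lemma}\label{lem:gaps}
If distinct noncentral layers over $y$ and $y'$ have sizes $m$ and $m'$, then the angle $\varphi$ between $y$ and $y'$ satisfies the bounds in Table~\ref{tab:gaps}.
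\end{lemma}

\begin{table}[ht]
\caption{Lower bounds for $\varphi$ and for the \emph{excess} $\varphi-\frac{45}{7}(m+m')$.}\label{tab:gaps}
\centering
\begin{tabular}{ccc@{\qquad\qquad}ccc}
\toprule
$(m,m')$ & $\varphi$ & Excess & $(m,m')$ & $\varphi$ & Excess\\
\midrule
$m+m'\le5$ & $41.4$ & $9$ & $(5,5)$ & $64.9$ & $0.6$\\
$(2,4),(3,3)$ & $50.2$ & $11$ & $(1,6)$ & $45$ & $0$\\
$(3,4)$ & $52.1$ & $7$ & $(2,6)$ & $61$ & $9$\\
$(4,4)$ & $\beta$ & $2\varepsilon$ & $(3,6)$ & $62.7$ & $4.8$\\
$(1,5)$ & $45$ & $6$ & $(4,6)$ & $\alpha$ & $-\varepsilon$\\
$(2,5)$ & $52.2$ & $7$ & $(5,6)$ & $68.4$ & $-2.4$\\
$(3,5)$ & $54.7$ & $3$ & $(6,6)$ & $68.4$ & $-8.8$\\
$(4,5)$ & $60$ & $15/7$ & & & \\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Let $c$ be the largest inner product in $\R^3$ between a point of one layer and a point of the other. The condition $|y-y'|\ge1$ and the kissing condition give
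\begin{equation}\label{eq:two}
\cos\varphi\le\frac{\rho^2+\rho'^2-1}{2\rho\rho'}
\qquad\text{and}\qquad
\cos\varphi\le\frac{1-c}{\rho\rho'}.
\end{equation}
The first bound increases with $\rho$ and $\rho'$ on $[1,\sqrt2]$. Substituting the largest possible radii gives the first seven entries of the table. For the others we use the second bound.

\emph{Type $(4,5)$.} It suffices to show $c\ge1/2$, so suppose $c<1/2$. Let the four points have norm $r$, and put $q=r^2-1/4\ge1/2$. Their heights above the equatorial plane of the five-point layer are less than $1/2$ in absolute value. Thus their projections to that plane have squared norms greater than $q$ and inner products less than $q-1/2$. The directions of these projections cut the equator into four arcs, each of length at least $\gamma$, where $\cos\gamma=1-1/(2q)$. Since $\sin(\gamma/2)=1/(2\sqrt q)$, each of the three equatorial points is at angle more than $90-\gamma/2$ from all four directions. If at least two arcs contain equatorial points, the total length exceeds $2(180-\gamma)+2\gamma$. If one arc contains all three, that arc alone is longer than $360-\gamma$. Both are impossible.

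\emph{Type $(5,5)$.} Let $\pm a$ and $\pm b$ be the poles of the two layers. The projection of $a$ to $b^\perp$ has squared norm at least $1-c^2$. Choose a line through the origin in $b^\perp$ containing it. Two equatorial points of the second layer lie in the same closed half-plane bounded by this line, so one of them is within angle $45$ of the line. Hence $c^2\ge(1-c^2)/2$, and $\cos\varphi\le1-1/\sqrt3$.

\emph{Type $(m,6)$.} Take the octahedron to be $O$. Then $c$ is the largest absolute value of a coordinate in the other layer, so $c\ge r/\sqrt3$ and
\begin{equation}\label{eq:oct}
\cos\varphi\le\frac{1-r/\sqrt3}{\sqrt{2-r^2}}.
\end{equation}
The right side is strictly decreasing on $[0,1]$, and \eqref{eq:radius} gives the entries with $m\le4$. If $m\ge5$, the layer contains orthogonal unit vectors $u$ and $u'$. The squares of their coordinates lie in $[1-2c^2,c^2]$, and one of the three numbers $|u_iu_i'|$ is the sum of the other two. Hence $c^2\ge2(1-2c^2)$, and $\cos\varphi\le1-\sqrt{2/5}$.
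\end{proof}

The large negative entries come from octahedra rotated relative to each other. The next lemma shows that such rotations are incompatible with a large central layer.

\begin{lemma}\label{lem:center}
Suppose $O$ is a noncentral layer and the central layer has $n_0\ge10$ points. Then every noncentral layer of six points equals $O$. If $n_0=12$, then the central layer is $\Phi$.
\end{lemma}

\begin{proof}
The central layer lies in $[-1,1]^3$. If two of its points $w,w'$ lie in the same closed octant, then
\[
1\ge\ip w{w'}\ge\sum_iw_i^2w_i'^2\ge\sum_i(w_i^2+w_i'^2-1)=1.
\]
Equality forces all their coordinates to be $0$ or $\pm1$, so $w,w'\in\Phi$. Thus a central point outside $\Phi$ is alone in its closed octant.

View the octants as the vertices of a cube and the roots as its edges. For $j=1,\dots,8$, any $j$ vertices of a cube meet at least $3,5,7,8,10,11,12,12$ edges, respectively. If exactly $j$ central points lie outside $\Phi$, we conclude that $n_0\le10$ for $j=1$ and $n_0\le9$ for $j\ge2$. This proves the second assertion and shows that $j\le1$.

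A second octahedral layer determines its own copy $\Phi'$ of the root system, which also contains all but at most one central point. Hence $|\Phi\cap\Phi'|\ge8$. A proper root subsystem of $\Phi$ has at most six roots, so $\Phi'=\Phi$ and the octahedra agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $|X|\ge40$, and let $n\ge28$ be the number of noncentral points. Order the nonempty noncentral layers cyclically, and call the angles between consecutive ones \emph{gaps}. The excesses of the gaps add up to
\begin{equation}\label{eq:total}
360-\frac{90}7n=\frac{90}7(28-n)\le0.
\end{equation}
By Table~\ref{tab:gaps} some layer has six points, and we take it to be $O$. A gap of type $(4,6)$, $(5,6)$, or $(6,6)$ exceeds $60$, so there are at most five such gaps. No other gap has negative excess.

If $n\ge31$, there are at least six gaps, and at most four have type $(6,6)$ because $5\cdot68.4+41.4>360$. The total excess is then at least $-4\cdot8.8-2.4>-270/7$, contrary to \eqref{eq:total}. Therefore $n\le30$ and $n_0\ge10$.

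By Lemma~\ref{lem:center} all the octahedra agree, so gaps of type $(6,6)$ have $c=1$ and are at least $90$. The total excess is now at least $-5\cdot2.4>-90/7$. It follows that $n=28$, $n_0=12$, and $|X|=40$, and that the central layer is $\Phi$.

Every noncentral layer now lies in $V$, so layers of five points are subsets of $O$. Hence gaps of types $(5,5)$ and $(5,6)$ are also at least $90$, and the negative excesses add up to at least $-5\varepsilon>-4.26$. The two gaps next to a five-point layer would contribute at least $30/7>4.28$, so there is no such layer. Every remaining type other than $(1,6)$, $(4,4)$, and $(4,6)$ has excess at least $4.8$ and is likewise excluded.

The cyclic sequence of sizes therefore consists of blocks $(6,1)$ and at most two blocks $(6,4,\dots,4)$. Since the sizes add up to $28$, it is one of
\[
(6,1,6,1,6,1,6,1),\quad(6,1,6,1,6,4,4),\quad(6,4,4,6,4,4),\quad(6,4,6,4,4,4).
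\]
Because $2\alpha+\beta=180$, the lower bounds for the gaps add up to exactly $360$ in each case, and so all of them are attained. Equality in \eqref{eq:oct} shows that each one-point layer is $Z$. It also shows that each four-point layer next to an octahedron lies in $\{\pm\frac12\}^3$, and hence is $T$ or $T'$. For a gap of type $(4,4)$, \eqref{eq:two} gives $\rho^2=\rho'^2=5/4$ and $c\le1/4$. The vectors having inner product at most $1/4$ with all of $T$ form the convex hull of $T'$, so consecutive tetrahedra alternate between $T$ and $T'$. Up to $u\mapsto-u$, the four sequences thus give one, one, two, and two words. These are the six words in Table~\ref{tab:words}, and each of them satisfies the hypothesis.
\end{proof}

\subsection{Prescribed cross sections}

For a kissing configuration $K\subset\R^d$, let
\[
K^\circ=\{x:\ip xv\le1\text{ for all }v\in K\},\qquad \mu(K)=\max_{x\in K^\circ}|x|^2.
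\]
We call the points attaining this maximum the \emph{deep holes} of $K$. The following is the standard projection of a spherical cap (compare \cite{bm}), with attention to equality.

\begin{lemma}\label{lem:cap}
Suppose $1\le\mu=\mu(K)<3/2$, and let $X\subset\R^{d+1}$ be a kissing configuration containing $K\times\{0\}$. Then $X$ has no other points in $\R^d\times\{0\}$. If $(x,h)$ and $(x',h')$ are distinct points of $X$ with $h,h'>0$, then $x,x'\ne0$ and
\[
\frac{\ip x{x'}}{|x||x'|}\le1-\frac1\mu,
\]
with equality only if $x$ and $x'$ are deep holes.
\end{lemma}

\begin{proof}
Every point $(x,h)$ of $X$ outside $K\times\{0\}$ has $x\in K^\circ$, so $h^2\ge2-\mu>1/2$. If $x=0$, then $hh'>1$, which is impossible. The cosine is at most
\[
\frac{1-hh'}{\sqrt{(2-h^2)(2-h'^2)}}.
\]
The derivative of this expression in $h$ has the sign of $h-2h'<0$, and similarly for $h'$. Its unique maximum is therefore at $h=h'=\sqrt{2-\mu}$.
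\end{proof}

The four configurations are constructed in \cite[Section~2]{cr} from three cross sections: the root systems $D_4$ and $A_4$, and the $20$ points in the mirror of $R_5$, which we call $A_4'$. In $\R^3\times\R$, each consists of $\Phi$ and two opposite layers. These layers are $O,O$ for $D_4$, they are $T,T'$ for $A_4$, and they are $T,T$ for $A_4'$.

\begin{theorem}\label{thm:cross}
A kissing configuration in $\R^5$ containing $D_4$, $A_4$, or $A_4'$ has at most $40$ points, with equality only for $D_5$, $L_5$, $Q_5$, and $R_5$.
\end{theorem}

\begin{proof}
Let $K$ be the cross section, and let $(u,s)\in K^\circ$ with $u\in\Sigma$.

For $D_4$, we have $|(u,s)|^2\le|u|^2+(1-\ip ue)^2$. This strictly convex function equals $1$ at each vertex of $\Sigma$. Hence $\mu=1$, and the deep holes form three cross polytopes
\begin{equation}\label{eq:three}
\begin{gathered}
(O\times\{0\})\cup(Z\times\{\pm1\}),\\
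(T\times\{\tfrac12\})\cup(T'\times\{-\tfrac12\}),\qquad
(T'\times\{\tfrac12\})\cup(T\times\{-\tfrac12\}),
\end{gathered}
\end{equation}
with inner products $\pm1/2$ between different ones. At most eight unit vectors in $\R^4$ have pairwise nonpositive inner products, and eight such vectors form a cross polytope \cite{rankin}. By Lemma~\ref{lem:cap}, there are at most $24+8+8$ points. In the case of equality, the points on each side lie at height $1$ over one of the sets \eqref{eq:three}.

For $A_4$ and $A_4'$, on the side of a layer $T$ we have
\[
|(u,s)|^2\le|u|^2+\tfrac45(1-\ip ut)^2,
\]
and the values at $0,t,e,t'$ are $4/5,4/5,6/5,6/5$. The case of $T'$ is symmetric. Hence $\mu=6/5$, and the deep holes form octahedra at $s=\pm1/\sqrt5$ and tetrahedra at $s=\pm3/(2\sqrt5)$. Bachoc and Vallentin \cite{bv} proved that at most ten unit vectors in $\R^4$ have pairwise inner products at most $1/6$, and that ten such vectors point to the edge midpoints of a regular simplex. So there are at most $20+10+10$ points.

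In the case of equality, Lemma~\ref{lem:cap} shows that the points on each side lie at height $2/\sqrt5$ over ten deep holes with inner products $1/5$ and $-4/5$. At least one of these holes belongs to an octahedron, say at $s=1/\sqrt5$. The only holes whose inner product with it is $1/5$ modulo $1$ are those of the same octahedron and those of the tetrahedron at $s=-3/(2\sqrt5)$, so these are the ten.

In each case the configuration obtained satisfies the hypothesis of Theorem~\ref{thm:main}, which identifies it.
\end{proof}

\section{Extensions to six dimensions}\label{sec:six}

Cohn and Rajagopal checked by computer that $Q_5$ and $R_5$ cannot be extended to $72$ points by placing new points over their deep holes. They conjectured that no other placement works either, and we now prove this.

\begin{theorem}\label{thm:six}
A kissing configuration in $\R^6$ containing $Q_5$ or $R_5$ has at most $70$ points. One containing $D_5$ or $L_5$ has at most $72$ points, with equality only for the four configurations described in \cite[Section~3]{cr}.
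\end{theorem}

We first locate the deep holes. Let $K$ be given by a six-letter word, and let $(u,y)\in K^\circ$ with $u\in\Sigma$. Then $y$ lies in the sector spanned by the positions $a,b\in\R^2$ of two consecutive layers. Up to symmetry, these layers are $O,T$ at $(1,0),(\frac12,1)$, or $T,T'$ at $(\frac12,1),(-\frac12,1)$. They impose upper bounds on $\ip ya$ and $\ip yb$ that are affine in $u$. Let $y^*(u)$ be the vector attaining both bounds. Since $y$ is a nonnegative combination of $a$ and $b$, we have $|y|^2\le\ip y{y^*(u)}$. Thus $|y|\le|y^*(u)|$, with equality only if $y=y^*(u)$. The values of $y^*$ at the vertices of $\Sigma$ are
\[
\begin{array}{c|cccc}
 &0&e&t&t'\\ \hline
O,T&(1,\frac12)&(0,\frac12)&(\frac12,0)&(\frac12,\frac12)\\[2pt]
T,T'&(0,1)&(0,\frac12)&(-\frac12,\frac12)&(\frac12,\frac12)
\end{array}
\]
and so the strictly convex function $|u|^2+|y^*(u)|^2$ is at most $5/4$. We discard the vertices where it is smaller and those where $y^*$ leaves the sector. The points of $K^\circ$ with squared norm $5/4$ are then confined to
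\begin{equation}\label{eq:holes}
\begin{aligned}
&(Z\times\{(1,\tfrac12)\})\cup(T'\times\{(\tfrac12,\tfrac12)\})&&\text{in a sector }O,T,\\
&O\times\{(0,\tfrac12)\}&&\text{in a sector }T,T'.
\end{aligned}
\end{equation}
These $4\cdot5+2\cdot6$ points are the $32$ deep holes listed in \cite{cr}, and $\mu(K)=5/4$.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
By Lemma~\ref{lem:cap}, the points on one side of $K$, if there are $N\ge2$ of them, give unit vectors $x_1,\dots,x_N\in\R^5$ with inner products at most $1/5$. We apply the usual linear programming argument \cite{dgs} to
\[
f(s)=(s-\tfrac15)(s+\tfrac35)^2=(s^3-\tfrac37s)+(s^2-\tfrac15)+\tfrac{96}{175}s+\tfrac{16}{125}.
\]
The first two terms on the right are positive definite on $S^4$, so
\[
\tfrac{256}{125}N\ge\sum_{i,j}f(\ip{x_i}{x_j})\ge\tfrac{96}{175}\Big|\sum_ix_i\Big|^2+\tfrac{16}{125}N^2.
\]
Hence $N\le16$. If $N=16$, then $\sum_i x_i=0$ and all inner products are $1/5$ or $-3/5$. Since $1-15\cdot\frac35\ne0$, each $x_i$ has inner product $1/5$ with another. By Lemma~\ref{lem:cap}, the points then lie over a set $H$ of $16$ deep holes with sum zero and inner products $1/4$ and $-3/4$.

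Let $K$ be $Q_5$ or $R_5$. Place the layers in one closed half of $K$ at $(-\frac12,1)$, $(\frac12,1)$, $(1,0)$, and $(\frac12,-1)$, so that the mirror is the kernel of $\sigma(u,y)=2y_1+y_2$. By \eqref{eq:holes}, the deep holes in this half have coordinates in $\frac12\Z$ and lie over $(0,\frac12)$, $(\frac12,\pm\frac12)$, and $(1,\pm\frac12)$. One of them has $\sigma=5/2$, and the others have $\sigma\in\{1/2,3/2\}$. If $z$ and $z'$ are among these others, the inner product of $z$ with the mirror image of $z'$ is
\[
\ip z{z'}-\tfrac25\sigma(z)\sigma(z')\notin\tfrac14\Z.
\]
Therefore all points of $H$ with $|\sigma|\ne5/2$ lie on the same side of the mirror. There are at least $14$ of them, so $|\sum_{z\in H}\sigma(z)|\ge7-5/2>0$, a contradiction. Thus each side of $K$ has at most $15$ points.

Now let $K$ be $D_5$ or $L_5$, with its octahedra over $(\pm1,0)$. The deep holes have $y_2=\pm1/2$. For each sign, their first four coordinates run over the two cross polytopes in \eqref{eq:three} that $K$ does not use on that side. Two holes have inner product $1/4$ modulo $1$ exactly when they have the same sign and the same cross polytope, or opposite signs and different cross polytopes. This leaves two choices of $H$ for $D_5$ and three for $L_5$. They are the sets from which the four configurations in \cite[Section~3]{cr} are built.
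\end{proof}

We do not expect $70$ to be sharp. In the coordinates above, the ten holes with $\sigma=1/2$ and the two with $\sigma=\pm5/2$ have inner products at most $1/4$. Using them on both sides extends $Q_5$ and $R_5$ to $64$ points, and we know nothing better.

\section{Sphere packings}\label{sec:pack}

We identify a packing with its set of centers, which has minimal distance at least $\sqrt2$. As in \cite{cr}, let $\Delta_1$ and $\Delta_2$ be the triangles with squared side lengths $(1,\frac54,\frac54)$ and $(1,1,2)$. Both have area $1/2$. Call a packing in $\R^5$ a \emph{tiling packing} if, after an isometry, its nonempty layers are cosets of $D_3$ in $D_3^*$ and lie over the vertices of an edge-to-edge tiling of $\R^2$ by copies of $\Delta_1$ and $\Delta_2$. The four cosets are the colors of \cite{cr}, and their shortest vectors form $Z$, $T$, $O$, and $T'$.

\subsection{Packings with the known kissing configurations}

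\begin{theorem}\label{thm:local}
A nonempty packing in $\R^5$ is a tiling packing if and only if the kissing configuration of each sphere is isometric to $D_5$, $L_5$, $Q_5$, or $R_5$.
\end{theorem}

The forward implication is in \cite[Section~4.1]{cr}. For the converse we compare neighboring kissing configurations along their overlap, as was done for uniform packings in \cite{cr}.

For $K=D_5,L_5,Q_5,R_5$, the set $A(K)=K\cap(-K)$ is a root system of type $D_5,D_4,A_4,A_3$, respectively. From the coordinates in \cite[Section~2]{cr}, its Weyl group preserves $K$ and its inner products with $K$ are integers. The inner products within $D_5$, $L_5$, and $Q_5$ lie in $\Z$, $\frac12\Z$, and $\frac15\Z$, respectively. Define the \emph{star} of $v\in K$ to be $S(v)=\{w\in K:\ip vw\ge1\}$.

\begin{lemma}\label{lem:star}
Let $v\in A(K)$.
\begin{enumerate}
\item Modulo $1$, the star $S(v)$ has an inner product $1/2$ if $K$ is $L_5$ or $R_5$, and an inner product $2/5$ if $K$ is $Q_5$ or $R_5$.
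\item The points of $S(v)$ having integer inner products with all of $S(v)$ generate the root lattice of $A(K)$.
\item No point of $K\setminus A(K)$ has a star with the same inner products as $S(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the six-letter words. The Weyl group is transitive on $A(K)$, so we may take $v\in\Phi$. Then $S(v)$ meets every layer, and inner products modulo $1$ depend only on the two layers involved. Equal tetrahedra in opposite positions give $3/4-5/4=-1/2$. This applies to all the tetrahedra in $L_5$ and to the two in the mirror of $R_5$. A point off the mirror of $Q_5$ or $R_5$ has inner product $2-8/5=2/5$ with its image. This proves~(1).

These layers exhaust $K\setminus A(K)$, so the points described in (2) are those of $S(v)\cap A(K)$. They generate the root lattice, because in each of our root systems a root orthogonal to $v$ is a difference of two roots having inner product $1$ with $v$.

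For (3), nonconsecutive layers are at an obtuse angle, so the star of a noncentral point lies in $\Phi$, its own layer, and the two neighboring layers. For a point outside $A(K)$ in $L_5$ or $Q_5$, these three letters also occur consecutively in $D_5$, up to reversal and exchanging $T$ with $T'$. Each three consecutive letters of $R_5$ occur in the same sense in $L_5$ or $Q_5$. Now (3) follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $P$ be a packing in which each $K_p=\{v:p+v\in P,\ |v|^2=2\}$ is one of the four configurations.

\emph{The contact graph is connected.} Otherwise, take a point $z\in P$ outside some component and a nearest point $p$ in that component. Then $z-p\in K_p^\circ$, so $|z-p|^2\le5/4$, which is impossible.

\emph{There is a complete layer.} Choose $p$ whose type comes first, among the types occurring in $P$, in the order $R_5,L_5,Q_5,D_5$. Let $v\in A(K_p)$, and let $K'$ be the reflection of $K_{p+v}$ in $v^\perp$. The common neighbors of $p$ and $p+v$ show that $v$ has the same star in $K_p$ and $K'$. By Lemma~\ref{lem:star}(1) and the choice of $p$, these configurations have the same type. Part (3) then gives $v\in A(K')$, and part (2) gives $A(K')=A(K_p)$. Reflecting back, we get $A(K_{p+v})=A(K_p)$. By induction, $P$ contains the translate by $p$ of the root lattice of $A(K_p)$. We may therefore choose coordinates so that $D_3\times\{0\}\subset P$. Below we identify $\R^3$ with $\R^3\times\{0\}$.

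\emph{Every layer is complete.} Call $p\in P$ \emph{good} if $p+D_3\subset P$. For such a point, $\Phi\subset A(K_p)$. Hence $K_p$ is $W$-invariant, and its noncentral layers are $W$-orbits in $V\cap D_3^*=Z\cup O\cup T\cup T'$. Each of them contains a vertex of $\Sigma$, which has diameter $1$. It follows that $K_p$ satisfies the hypothesis of Theorem~\ref{thm:main}, and so it is given by a word in Table~\ref{tab:words}.

Let $p$ be good, and let $U\in\{O,T,T'\}$ be the layer of $K_p$ over some $y$. Given $v\in\Phi$, choose $u\in U$ with $\ip uv=1$. Then $(u-v,y)\in K_{p+v}$ and $u-v\in U$. Since $p+v$ is good, $W$-invariance gives $U\times\{y\}\subset K_{p+v}$. By induction the same holds at every point of $p+D_3$, so the points of $p+(U\times\{y\})$ are good. A point of a layer $Z$ touches the neighboring layers $O$, and can be reached from $p$ in two steps of the kind just considered. Thus all neighbors of a good point are good, and by connectedness all points are good. Furthermore, $P\subset D_3^*\times\R^2$, because this set contains all contact vectors.

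\emph{The layers lie over a tiling.} Since $D_3$ has covering radius $1$, each layer is a single coset and the projection $Y$ of $P$ to $\R^2$ has minimal distance at least $1$. The word at each point of $Y$ surrounds that point with copies of $\Delta_1$ and with unit squares, one square for each subword $OZO$, all having vertices in $Y$. Every point in the closed circumscribed disk of $\Delta_1$ (of radius $5/8$) or of a unit square is at distance less than $1$ from a vertex. These polygons are therefore the Delaunay cells of $Y$. Cutting each square along a diagonal gives the required tiling.
\end{proof}

Combining Theorems~\ref{thm:main} and~\ref{thm:local} gives a characterization that does not mention the four configurations.

\begin{corollary}
Suppose a nonempty packing in $\R^5$ lies on parallel three-dimensional affine subspaces at mutual distances at least $1$. Then each sphere touches at most $40$ others, and all of them touch $40$ if and only if it is a tiling packing.
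\end{corollary}

\subsection{Densest packings with close-packed layers}

A \emph{Barlow packing} is a close packing of $\R^3$ by hexagonal sheets, which in our normalization are spaced $h=2/\sqrt3$ apart. It has covering radius $1$ and, uniformly, half a point per unit volume. Following Kuperberg \cite{kup}, we call a packing \emph{uniformly recurrent} if it can be recovered as a limit of translates from every limit of its own translates.

\begin{theorem}\label{thm:density}
Let $P\subset\R^3\times\R^2$ be a packing whose nonempty layers are Barlow packings, with arbitrary stacking sequences, orientations, and positions. Then the upper density of $P$ is at most the density of $D_5$. If equality holds, then some limit of translates of $P$ is a tiling packing. If in addition $P$ is uniformly recurrent, then $P$ is a tiling packing.
\end{theorem}

Limits of tiling packings are tiling packings. The last conclusion therefore passes to limits of such uniformly recurrent packings, which is the weak recurrence required in \cite[Conjecture~4.2]{cr}, taken within this class. The reduction to a Delaunay triangulation and the comparison of a triangle with a lattice packing come from \cite{bkm,bhm}. We replace their analysis of obtuse triangles with the cotangent formula, which makes equality easy to track.

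\begin{lemma}\label{lem:barlow}
If $B$ and $B'$ are Barlow packings with $\dist(B,B')^2>3/4$, then they are translates of the same lattice, which is isometric to $D_3$.
\end{lemma}

\begin{proof}
Take the sheets of $B$ to be horizontal. The points of $B$ are the vertices of a tiling by regular tetrahedra and octahedra. The tetrahedra have squared circumradius $3/4$, so each $x\in B'$ lies in an octahedron, with center $o(x)$. In coordinates where its vertex set is $O$, put $m=\max_i|x_i|$. Then $|x|^2-2m+1>3/4$ and $|x|^2\le\min(m,3m^2)$. These inequalities give $m<1/6$, so $|x-o(x)|<h/4$.

Consider a string $x+ka$, $k\in\Z$, of touching spheres in $B'$. The second differences of $o(x+ka)$ have length less than $h$. Their vertical components are multiples of $h$ and therefore vanish. It follows that the vertical component of $a$ is $0$ or $\pm h$.

If $B$ is not a translate of a lattice, it has a sheet such that the centers of the octahedra just above it lie directly over the centers of those just below. There are touching spheres $x,x'\in B'$ at heights differing by $h$, with $o(x)$ just below this sheet and $o(x')$ just above. Indeed, we can use a nonhorizontal string if there is one, and otherwise two consecutive sheets of $B'$, which are then horizontal. The horizontal component of $x'-x$ has length $\sqrt{2/3}$, while that of $o(x')-o(x)$ has length $0$ or at least $\sqrt2$. These lengths differ by more than $h/2$, a contradiction.

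Thus $B$, and by symmetry $B'$, is a translate of a lattice isometric to $D_3$. The centers $o(x)$ now lie in one coset of the lattice of $B$, so the second differences above vanish and $a$ belongs to that lattice. Hence the two lattices agree.
\end{proof}

Given three Barlow packings $B_0,B_1,B_2$, put $f_{ij}=2-\dist(B_i,B_j)^2\in[1,2]$. Their \emph{comparison triangle} is the triangle with squared side lengths $f_{ij}$. It is never obtuse.

\begin{lemma}\label{lem:triangle}
All comparison triangles belong to a compact family of triangles in which the area is at least $1/2$, with equality only for $\Delta_1$ and $\Delta_2$.
\end{lemma}

\begin{proof}
First consider the compact family with $B_i=D_3+u_i$ and $u_0=0$. Let the triangle have vertices $0,y_1,y_2$, and let $\Gamma$ be the lattice generated by $D_3\times\{0\}$, $(u_1,y_1)$, and $(u_2,y_2)$. Since the triangle is not obtuse,
\[
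|jy_1+ky_2|^2=aj^2+bk^2+c(j+k)^2,
\]
where $a,b,c\ge0$ have pairwise sums $f_{01},f_{02},f_{12}\ge1$. For integers $j$ and $k$, this is at least $2$ unless $jy_1+ky_2$ is $0$ or a side of the triangle. Nonzero vectors of $\Gamma$ over these exceptional points have squared norm at least $2$ by construction. So $\Gamma$ has minimal squared norm $2$, and its covolume is four times the area of the triangle.

By the theorem of Korkine and Zolotareff \cite{kz}, such a lattice in $\R^5$ has covolume at least $2$, with equality only for $D_5$. Hence the area is at least $1/2$. In the case of equality $\Gamma$ is integral, so $u_1,u_2\in D_3^*$. The squared sides are then $(2,2,2)$, $(2,\frac54,\frac54)$, $(1,\frac54,\frac54)$, or $(1,1,2)$, and only the last two give area $1/2$.

In every other case, Lemma~\ref{lem:barlow} shows that the squared sides lie in $[1,2]\times[\frac54,2]^2$ after reordering. Triangles in this box are acute, so their area increases strictly with each side. The minimum is therefore attained only at $\Delta_1$.
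\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Suppose a square of side $s$ in $\R^2$ lies under $N\ge1$ layers of $P$. Repeating these layers with period lattice $(s+2)\Z^2$ gives another packing. Take a periodic Delaunay triangulation of its projection, which has $2N$ triangles per period.

For a triangle $\Delta$, let $\Delta^*$ be the comparison triangle of its three layers. For a side $a$ of $\Delta$, let $\theta_a$ be the opposite angle and $f_a$ the corresponding squared side of $\Delta^*$. The packing condition says that $|a|^2\ge f_a$. Let the affine map from $\Delta$ to $\Delta^*$ have singular values $\lambda$ and $\kappa\lambda$, with $\kappa\ge1$. Then $\lambda\le1$. The cotangent formula for the Dirichlet energy of an affine map (see \cite{pp}) gives
\[
E(\Delta):=\frac14\sum_af_a\cot\theta_a=\frac{\lambda^2+\kappa^2\lambda^2}2\area(\Delta)=\frac{\kappa+\kappa^{-1}}2\area(\Delta^*)\ge\frac12.
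\]
Likewise $\area(\Delta)=\frac14\sum_a|a|^2\cot\theta_a$. The two angles $\theta_a,\theta_a'$ opposite a Delaunay edge add up to at most $180$, so $w_a=\frac14(\cot\theta_a+\cot\theta'_a)\ge0$. Summing over a period gives
\begin{equation}\label{eq:sum}
(s+2)^2=\sum_\Delta\area(\Delta)=\sum_aw_a|a|^2\ge\sum_aw_af_a=\sum_\Delta E(\Delta)\ge N.
\end{equation}
Thus there is asymptotically at most one layer per unit area, and at most half a point per unit volume in $\R^5$. This is the density of $D_5$.

If equality holds, then for each $s$ some square has $N\ge s^2$. Let $s\to\infty$. By \eqref{eq:sum}, both $E(\Delta)$ and $\area(\Delta)$ have mean $1/2+o(1)$. Hence all but $o(N)$ triangles have $\kappa=1+o(1)$ and $\area(\Delta^*)=1/2+o(1)$. For these triangles,
\[
\area(\Delta)=\frac{\area(\Delta^*)}{\kappa\lambda^2}\ge\frac12-o(1),
\]
and the mean area forces $\lambda=1-o(1)$ for all but $o(N)$ of them. By Lemma~\ref{lem:triangle}, all but $o(N)$ triangles have sides within $o(1)$ of those of $\Delta_1$ or $\Delta_2$.

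Each triangle has three neighbors. For each fixed $k$ and large $s$, some triangle is therefore more than $k$ steps from every exceptional one. The triangles within $k$ steps of it have sides shorter than $2$, so they lie in a single copy of the square. They cover a disk whose radius tends to infinity with $k$, since a segment of given length meets boundedly many triangles of diameter less than $2$ and area greater than $1/4$. Center these disks at the origin and pass to a convergent subsequence. We obtain a limit $P_\infty$ of translates of $P$, whose layers are Barlow packings over the vertices of an edge-to-edge tiling by $\Delta_1$ and $\Delta_2$.

By Lemma~\ref{lem:barlow}, two layers of $P_\infty$ at distance $1$ are $D_3$ and $D_3+e$ in suitable coordinates, and their union is $\Z^3$. This determines the layers over a copy of $\Delta_2$. Over a copy of $\Delta_1$, the third layer has squared distance at least $3/4$ from $\Z^3$, so it lies in $\Z^3+t$. Its contact vectors then lie in $D_3$, so it is $D_3+t$ or $D_3+t'$. Passing from triangle to triangle shows that $P_\infty$ is a tiling packing. If $P$ is uniformly recurrent, it is a limit of translates of $P_\infty$, and hence is a tiling packing too.
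\end{proof}

\end{document}
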